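\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\git}{/\!\!/}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IGr}{\operatorname{IGr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Rep}{\mathsf{Rep}}

\begin{document}

\title[A short proof of Green's theorems for Hall modules]{A short proof of the degenerate Green's theorems \\ for Hall modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hall module of a category with duality carries both an action and a coaction of the Hall algebra. Young showed that the two are related by an identity of Yetter--Drinfeld type, both for combinatorial proto-exact categories and for constructible functions on complex quiver representations. We give one short proof of both theorems. Evaluated on a single object, the identity comes down to the fact that passing to the orthogonal interchanges the two steps of a flag. In the constructible case, a count modulo primes replaces the calculus of constructible functions on Artin stacks.
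\end{abstract}

\maketitle

\section*{Introduction}

The Hall algebra of a quiver $Q$ over $\mathbb{F}_q$ has a product which counts subrepresentations. Ringel used it to construct half of a quantum group \cite{ringel}, and Green found a coproduct which is multiplicative up to a twist \cite{green}. In some settings the simpler coproduct $\Delta(u)(U,V)=u(U\oplus V)$ is multiplicative. This degenerate form of Green's theorem holds for representations over $\mathbb{F}_1$ and related combinatorial categories \cite{szczesny}, \cite{ejs}, and for constructible functions on complex representations \cite{joyce2}.

When the category has a duality $P$, counting isotropic subobjects of symmetric forms defines an action $\star$ of the Hall algebra on the Hall module \cite{young16}, \cite{young18}. The hyperbolic construction $H$ defines a coaction $\rho(\xi)(V,R)=\xi(H(V)\oplus R)$. Young proved that
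\[
\rho(u\star\xi)=\Delta^2(u)\star_P\rho(\xi)
\]
in the combinatorial and the constructible settings \cite[Theorems 2.6 and 3.2]{young}, where $\star_P$ is the action recalled in Section \ref{sec:hall}. His first proof expands both sides in structure constants and constructs two mutually inverse maps between the sets which they count. His second is separate. It builds auxiliary Artin stacks, applies Joyce's functoriality and base change theorems, and repairs a non-Cartesian square by computing stabilizer weights. We know of no other proofs. Identities of a similar shape occur for finite and $p$-adic classical groups \cite{vanleeuwen}, \cite{tadic}. More recently, DeHority and Latyntsev obtained one for cohomological Hall modules \cite{dl}, and Bu and Hennecart proved a Mackey formula for sheaves on smooth stacks \cite{bh}. None of these results is used below.

In this paper we prove both of Young's theorems, as Theorems \ref{thm:comb} and \ref{thm:constr}, by evaluating the identity at one pair $(V,R)$. The left side is then a sum, or an Euler integral, over the isotropic subobjects of $V\oplus P(V)\oplus R$. Write $B^{\circ}\leq P(V)$ for the annihilator of $B\leq V$. Then
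\[
(X\oplus B^{\circ}\oplus Z)^{\perp}=B\oplus X^{\circ}\oplus Z^{\perp}.
\]
So a subobject which splits along the three summands is isotropic exactly when $X\leq B$ is a flag and $Z$ is isotropic, and these are the data which index the right side. In the combinatorial case every subobject splits. In the constructible case a cyclic group of any odd prime order acts freely on the non-split subobjects, which therefore contribute zero. No structure constants or auxiliary stacks appear. The only geometric inputs are the basic properties of Euler integration on varieties and the quotient of a projective variety by a finite group.

The ingredients have precedents. The passage from flags to isotropic subobjects underlies both proofs in \cite{young}, and our Lemma \ref{lem:main} reworks Lemmas 1.1 and 1.2 of that paper; we prove it from the definitions. Young also uses the scaling $(z,z^{-1},1)$, following \cite{joyce2}, but applies it to quotients of automorphism groups. Scaling the Grassmannian of a direct sum is a standard device for ordinary representations \cite{xx}, \cite{dwz}, and reduction modulo primes is a classical route to the fixed point formula for torus actions \cite{bb}. Our contribution is to arrange these ideas so that one lemma on subobjects gives both theorems. Statement numbers in \cite{young} refer to its arXiv version of October 2018.

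\section{Subobjects in proto-exact categories with duality}

\subsection{Proto-exact categories}

A proto-exact category \cite[\S 2.4]{dk} is a category $\mathcal{A}$ with a zero object and two classes of morphisms, the inflations $\rightarrowtail$ and the deflations $\twoheadrightarrow$. Each class contains the isomorphisms and is stable under composition. Every $0\to U$ is an inflation and every $U\to 0$ a deflation. A commutative square with horizontal inflations and vertical deflations is Cartesian exactly when it is coCartesian, and an inflation can be pulled back, or pushed out, along any deflation to give such a biCartesian square. Those with lower left corner $0$ are the conflations $U\rightarrowtail V\twoheadrightarrow V/U$. Thus inflations are kernels, hence monic, and deflations are cokernels, hence epic.

Let $\Gr(V)$ be the set of subobjects of $V$, by which we mean inflations into $V$ up to isomorphism over $V$. Write $X\leq B$ if $X\rightarrowtail V$ factors through an inflation $X\rightarrowtail B$, and put
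\[
\Fl(V)=\{(X,B)\in\Gr(V)^{2}\mid X\leq B\}.
\]
Given $(X,B)\in\Fl(V)$, push out $B\rightarrowtail V$ along $B\twoheadrightarrow B/X$. By pasting of pushouts, we obtain a commutative square and a conflation
\begin{equation}\label{eq:square}
\begin{tikzcd}
B \arrow[r,tail,"b"] \arrow[d,two heads,"p"'] & V \arrow[d,two heads,"q"] \\
B/X \arrow[r,tail,"j"] & V/X,
\end{tikzcd}
\qquad\qquad
B/X\overset{j}{\rightarrowtail}V/X\twoheadrightarrow V/B.
\end{equation}

Throughout, $\mathcal{A}$ has an exact direct sum: a symmetric monoidal structure $\oplus$, with unit $0$, for which a sum of conflations is a conflation. This covers both the direct sum in an abelian category and the wedge sum in $\Rep_{\mathbb{F}_1}(Q)$. See the remark after Theorem \ref{thm:comb} for a comparison with \cite{young}. The maps $0\to A'\to 0$ induce natural maps $\iota:A\to A\oplus A'$ and $\pr:A\oplus A'\to A$ with $\pr\circ\iota=\id_A$.

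\begin{Def}
A subobject of a direct sum is split if it is a direct sum of subobjects of the summands. We call $\mathcal{A}$ combinatorial if all subobjects of direct sums are split.
\end{Def}

\begin{Lem}\label{lem:order}
Let $\mathcal{A}$ be combinatorial or abelian, and let $X,B\in\Gr(A)$ and $X',B'\in\Gr(A')$. The subobject $X\oplus X'$ determines $X$ and $X'$. Moreover, $X\oplus X'\leq B\oplus B'$ if and only if $X\leq B$ and $X'\leq B'$.
\end{Lem}

\begin{proof}
Denote the four inflations by $x,b,x',b'$. If $x\oplus x'=(b\oplus b')h$, then $x=b\circ(\pr\circ h\circ\iota)$. So $x$ factors through $b$, and likewise $x'$ through $b'$. Applied in both directions, this gives the first claim. It also gives ``only if'' in the abelian case. In the combinatorial case, a subobject of $B\oplus B'$ has the form $X_1\oplus X_1'$ with $X_1\leq B$ and $X_1'\leq B'$, so ``only if'' follows from the first claim. Exactness of $\oplus$ gives ``if''.
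\end{proof}

\subsection{Duality and isotropic subobjects}

A duality on $\mathcal{A}$ consists of a functor $P:\mathcal{A}^{\mathrm{op}}\to\mathcal{A}$ and a natural isomorphism $\Theta:\id\Rightarrow P^2$ with $P(\Theta_U)\Theta_{P(U)}=\id$. We require that $P$ exchange inflations with deflations and preserve conflations, and that $P$ and $\Theta$ be symmetric monoidal for $\oplus$.

The annihilator of $B\in\Gr(V)$ is $B^{\circ}=P(V/B)$, the kernel of $P(V)\twoheadrightarrow P(B)$. Since $P$ is an exact anti-equivalence, $B\mapsto B^{\circ}$ is a bijection $\Gr(V)\to\Gr(P(V))$. If $X\leq B$, then $B^{\circ}\leq X^{\circ}$, because the conflation in \eqref{eq:square} dualizes to
\begin{equation}\label{eq:ann}
B^{\circ}\rightarrowtail X^{\circ}\overset{P(j)}{\twoheadrightarrow}P(B/X).
\end{equation}

A symmetric form is an object $N$ with an isomorphism $\psi_N:N\to P(N)$ such that $P(\psi_N)\Theta_N=\psi_N$. For $f:A\to N$, put $f^*\psi_N=P(f)\psi_Nf$. Isometries are the isomorphisms which pull one form back to the other, and $\simeq_P$ means isometric. The orthogonal $k:U^{\perp}\rightarrowtail N$ of a subobject $i:U\rightarrowtail N$ is the kernel of the deflation $P(i)\psi_N$. Let
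\[
\IGr(N)=\{U\in\Gr(N)\mid U\leq U^{\perp}\}
\]
be the set of isotropic subobjects. The reduction of $N$ by $U\in\IGr(N)$ is a symmetric form $N\git U$ with a conflation
\[
U\rightarrowtail U^{\perp}\overset{\pi}{\twoheadrightarrow}N\git U
\qquad\text{such that}\qquad
\pi^*\psi_{N\git U}=k^*\psi_N.
\]
It is unique up to isometry, since $\pi$ is epic and $P(\pi)$ is monic. As in \cite{young}, its existence is a standing hypothesis. This hypothesis is automatic for abelian categories \cite[Proposition 5.2]{qss}.

The hyperbolic form $H(V)$ is $V\oplus P(V)$ with the form $\left(\begin{smallmatrix}0&\id\\ \Theta_V&0\end{smallmatrix}\right)$. Here an antidiagonal matrix stands for the direct sum of its two entries, followed by the symmetry of $\oplus$. For $f:A\to V$ and $g:V\to C$, naturality of $\Theta$ gives
\begin{equation}\label{eq:pullback}
(f\oplus P(g))^*\psi_{H(V)}=\begin{pmatrix}0&P(gf)\\ \Theta_C\,gf&0\end{pmatrix}.
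\end{equation}
This pullback depends only on the composition $gf:A\to C$.

Both theorems rest on the next lemma.

\begin{Lem}\label{lem:main}
Let $\mathcal{A}$ be combinatorial or abelian, with a duality. Let $V$ be an object, $R$ a symmetric form and $N=H(V)\oplus R$. Then
\[
\phi:\Fl(V)\times\IGr(R)\to\IGr(N),\qquad (X,B,Z)\mapsto X\oplus B^{\circ}\oplus Z
\]
is a bijection onto the set of split isotropic subobjects of $V\oplus P(V)\oplus R$, and
\[
N\git\phi(X,B,Z)\simeq_P H(B/X)\oplus (R\git Z).
\]
\end{Lem}

\begin{proof}
By Lemma \ref{lem:order}, a split subobject $i:U\rightarrowtail N$ equals $X\oplus B^{\circ}\oplus Z$ for unique $X,B\in\Gr(V)$ and $Z\in\Gr(R)$. Up to an isomorphism of its target, $P(i)\psi_N$ is the direct sum of the deflations
\[
V\twoheadrightarrow V/B,\qquad P(V)\twoheadrightarrow P(X),\qquad R\simeq P(R)\twoheadrightarrow P(Z).
\]
Taking kernels gives $U^{\perp}=B\oplus X^{\circ}\oplus Z^{\perp}$. By Lemma \ref{lem:order} again, $U\leq U^{\perp}$ if and only if $X\leq B$, $B^{\circ}\leq X^{\circ}$ and $Z\leq Z^{\perp}$. The first of these conditions implies the second, so $\phi$ is a bijection as claimed.

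Now let $U$ be isotropic, and let $k_Z$ and $\pi_Z$ be the maps from $Z^{\perp}$ to $R$ and to $R\git Z$. In the notation of \eqref{eq:square}, the inclusion of $U^{\perp}$ is $k=b\oplus P(q)\oplus k_Z$. By \eqref{eq:ann}, the map
\[
\pi=p\oplus P(j)\oplus\pi_Z:U^{\perp}\to H(B/X)\oplus(R\git Z)
\]
is a deflation with kernel $U$. The maps $k$ and $\pi$ pull back the forms on their targets to the same form. On $B\oplus X^{\circ}$ this follows from \eqref{eq:pullback} and $qb=jp$, and on $Z^{\perp}$ it is the definition of $R\git Z$.
\end{proof}

\section{The combinatorial setting}

\subsection{Hall algebras and modules as spaces of functions}\label{sec:hall}

Let $\mathcal{A}$ be a proto-exact category with duality which is finitary, meaning essentially small with finite sets $\Hom$ and $\Ext^1$. The Hall algebra $\mathcal{H}_{\mathcal{A}}$ and Hall module $\mathcal{M}_{\mathcal{A}}$ consist of the finitely supported $\mathbb{Q}$-valued functions on isomorphism classes of objects and on isometry classes of symmetric forms, respectively. The product and the action are
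\begin{equation}\label{eq:products}
(u\cdot v)(V)=\sum_{B\in\Gr(V)}u(B)v(V/B),\qquad
(u\star\xi)(N)=\sum_{U\in\IGr(N)}u(U)\xi(N\git U).
\end{equation}
These sums are finite because $u$ has finite support and the $\Hom$ sets are finite. The iterated coproduct and the coaction are
\begin{equation}\label{eq:coproducts}
\Delta^2(u)(X,Y,Z)=u(X\oplus Y\oplus Z),\qquad \rho(\xi)(W,T)=\xi(H(W)\oplus T).
\end{equation}
In general these functions lie in completed tensor products. They have finite support if every object has only finitely many direct sum decompositions up to isomorphism, which is the finite direct decomposition property of \cite{young}.

Put $P_{\mathcal{H}}(u)(U)=u(P(U))$. The action $\star_P$ of $\mathcal{H}_{\mathcal{A}}^{\otimes 3}$ on $\mathcal{H}_{\mathcal{A}}\otimes\mathcal{M}_{\mathcal{A}}$ is defined by
\begin{equation}\label{eq:tensor}
(u_1\otimes u_2\otimes u_3)\star_P(v\otimes\xi)=\big(u_1\cdot v\cdot P_{\mathcal{H}}(u_2)\big)\otimes(u_3\star\xi).
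\end{equation}
By \eqref{eq:products}, the value of $(u_1\cdot v)\cdot P_{\mathcal{H}}(u_2)$ at $V$ is the sum of $u_1(X)v(B/X)u_2(B^{\circ})$ over $(X,B)\in\Fl(V)$. Hence, by bilinearity,
\begin{equation}\label{eq:starP}
(F\star_P G)(V,R)=\sum_{(X,B,Z)\in\Fl(V)\times\IGr(R)}F(X,B^{\circ},Z)\,G(B/X,R\git Z).
\end{equation}
The same formula defines $F\star_P G$ in the completed tensor products whenever the sums are finite.

\subsection{The compatibility in the combinatorial setting}

The following is \cite[Theorem 2.6]{young}. As is remarked there, the finite direct decomposition property can be omitted, and we do not assume it.

\begin{Thm}\label{thm:comb}
Let $\mathcal{A}$ be a finitary combinatorial proto-exact category with duality. For all $u\in\mathcal{H}_{\mathcal{A}}$ and $\xi\in\mathcal{M}_{\mathcal{A}}$, the function $\Delta^2(u)\star_P\rho(\xi)$ is defined and
\[
\rho(u\star\xi)=\Delta^2(u)\star_P\rho(\xi).
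\]
\end{Thm}

\begin{proof}
Fix $(V,R)$ and put $N=H(V)\oplus R$. Every subobject of $N$ is split, so Lemma \ref{lem:main} reindexes the finite sum
\[
\rho(u\star\xi)(V,R)=\sum_{U\in\IGr(N)}u(U)\,\xi(N\git U)
\]
as
\[
\sum_{(X,B,Z)\in\Fl(V)\times\IGr(R)}u(X\oplus B^{\circ}\oplus Z)\,\xi\big(H(B/X)\oplus(R\git Z)\big).
\]
By \eqref{eq:coproducts} and \eqref{eq:starP}, this is $(\Delta^2(u)\star_P\rho(\xi))(V,R)$.
\end{proof}

\begin{Rem}
The 2018 version of \cite{young} calls $\oplus$ a coproduct and uses its exactness tacitly. The published version assumes an exact direct sum, as reported in \cite[\S 1.1]{ely}. Exactness cannot be dropped. Take finite dimensional $\mathbb{F}_3$-vector spaces with the usual duality, and let the only inflations and deflations be the isomorphisms and the maps $0\to U$ and $U\to 0$, respectively. All the other hypotheses hold. If $u$ and $\xi$ are the characteristic functions of a line and of the zero form, then $u\star\xi=0$, whereas $\Delta^2(u)\star_P\rho(\xi)=2u\otimes\xi$.
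\end{Rem}

\section{The constructible setting}

\subsection{Euler integration}

Let $T$ be a complex variety, not necessarily irreducible. The Euler characteristic extends to an additive, integer valued function $\chi$ on constructible subsets of $T$. A function $f:T\to\mathbb{C}$ is constructible if it has finitely many values and constructible level sets. Its integral is $\int_Tf\,d\chi=\sum_c c\,\chi(f^{-1}(c))$. We use two standard facts.
\begin{enumerate}
\item[(a)] (Fubini; see \cite{macpherson}, \cite[\S 3]{joyce1}.) For a morphism $\theta:T\to T'$ and a constructible function $f$ on $T$, the function $y\mapsto\int_{\theta^{-1}(y)}f\,d\chi$ on $T'$ is constructible, and its integral is $\int_Tf\,d\chi$.
\item[(b)] (See \cite[\S 7]{mumford}.) If a finite group $\Gamma$ acts on a projective variety $T$, then there is a surjective morphism of varieties $T\to T/\Gamma$ whose fibres are the orbits.
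\end{enumerate}

\subsection{Constructible Hall algebras and modules}

Let $Q$ be a quiver with an arrow-reversing involution $\sigma$. Choose signs $s_i=s_{\sigma(i)}$ for the vertices and $\tau_{\alpha}$ for the arrows, with $\tau_{\alpha}\tau_{\sigma(\alpha)}=s_is_j$ whenever $\alpha:i\to j$. The abelian category $\Rep_{\mathbb{C}}(Q)$ of finite dimensional representations then has the $\mathbb{C}$-linear duality
\[
P(U)_i=U_{\sigma(i)}^{\vee},\qquad P(U)_{\alpha}=\tau_{\alpha}U_{\sigma(\alpha)}^{\vee},\qquad (\Theta_U)_i=s_i\,\mathrm{ev}_{U_i}.
\]
The sets $\Gr(V)$, $\Fl(V)$ and $\IGr(N)$ are projective varieties, being closed in finite disjoint unions of products of Grassmannians. The map $\phi$ of Lemma \ref{lem:main} is a morphism, since it is given by annihilators and direct sums of subspaces.

The constructible Hall algebra $\mathbb{H}_Q$ and Hall module $\mathbb{M}_Q$ are described in \cite[\S\S 3.2, 3.3]{young}. Their elements are the $\mathbb{C}$-valued functions on isomorphism classes of representations, respectively isometry classes of symmetric forms, which are supported on finitely many dimension vectors and are constructible in algebraic families. The product and action are given by \eqref{eq:products} with Euler integrals in place of sums, and $\Delta^2$ and $\rho$ by \eqref{eq:coproducts}. For constructible functions $F$ and $G$ of three and two variables, the action $\circledast_P$ is
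\begin{equation}\label{eq:ostar}
(F\circledast_PG)(V,R)=\int_{\Fl(V)\times\IGr(R)}F(X,B^{\circ},Z)\,G(B/X,R\git Z)\,d\chi.
\end{equation}
By (a), this reduces to \eqref{eq:tensor} on pure tensors. It is the operation written $f_{3!}f_2^*$ in the proof of \cite[Theorem 3.2]{young}, as the fibre of $f_3$ over $(V,R)$ is $\Fl(V)\times\IGr(R)$.

\subsection{The compatibility in the constructible setting}

We can now prove \cite[Theorem 3.2]{young}.

\begin{Thm}\label{thm:constr}
For all $u\in\mathbb{H}_Q$ and $\xi\in\mathbb{M}_Q$, we have
\[
\rho(u\star\xi)=\Delta^2(u)\circledast_P\rho(\xi).
\]
\end{Thm}

\begin{proof}
Fix $(V,R)$, put $N=H(V)\oplus R$ and consider the constructible function $f(U)=u(U)\xi(N\git U)$ on $T=\IGr(N)$. The value of the left side at $(V,R)$ is $\int_Tf\,d\chi$. By Lemma \ref{lem:main} and \eqref{eq:ostar}, that of the right side is the integral of $f\circ\phi$. Since $\phi$ is injective, (a) identifies this with the integral of $f$ over the split subobjects. It therefore suffices to show that, for each $c\in\mathbb{C}$, the constructible set
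\[
S=\{U\in T\mid U\text{ is not split and }f(U)=c\}
\]
has Euler characteristic zero.

Let $\ell$ be an odd prime and $\zeta$ a primitive $\ell$th root of unity. By \eqref{eq:pullback},
\[
t=\zeta\,\id_V\oplus\zeta^{-1}\id_{P(V)}\oplus\id_R
\]
is an isometry of $N$. So $\Gamma=\langle t\rangle$ acts on $T$ and preserves $f$. As $\zeta$, $\zeta^{-1}$ and $1$ are distinct, the projections onto $V$, $P(V)$ and $R$ are polynomials in $t$. Hence $t$ fixes $U\in T$ if and only if $U$ is split. Since $t^{\ell}=\id$ and $\ell$ is prime, $S$ is a union of $\Gamma$-orbits with exactly $\ell$ points each. Applying (a) to the quotient map (b) and the characteristic function of $S$ gives $\chi(S)=\ell\,\chi(S/\Gamma)$. The integer $\chi(S)$ is thus divisible by every odd prime, and so it is zero.
\end{proof}

\end{document}
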